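\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{result}[definition]{Result}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title{Around Smyth's constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1980, Smyth found the limit point $\ell=1.31427\ldots$ of the absolute Mahler measures of totally real algebraic integers, and it has been an open question whether there is a smaller one. We show that there is: the limit points form a half-line $[\ell_*,\infty)$ with $\ell_*<1.3136$. We also show that the extremal distributions of conjugates have compact support. Finally, we prove that the analogous constants for the $p$-th means and for the length are not the smallest limit points either.
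\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $\alpha$ be an algebraic number, let $b_\alpha$ be the leading coefficient of its minimal polynomial over $\Z$, and let $\mu_\alpha$ be the probability measure giving equal mass to each conjugate of $\alpha$. The Weil height of $\alpha$ is
\[
h(\alpha)=\frac{\log|b_\alpha|}{\deg\alpha}+\int\log^+|z|\,d\mu_\alpha(z),
\]
and $e^{h(\alpha)}$ is its \textit{absolute Mahler measure}. We study the set
\[
\LL=\{e^{h(\alpha)}:\alpha\text{ is a totally real algebraic integer}\}.
\]
Schinzel \cite{Sch} proved that the least element of $\LL$ other than $1$ is $((1+\sqrt5)/2)^{1/2}=1.2720\ldots$. Smyth produced further small elements by means of the map $H(x)=x-1/x$. Put $\beta_0=1$, and let $\beta_{n+1}>1$ satisfy $H(\beta_{n+1})=\beta_n$. Each $\beta_n$ is a totally real algebraic integer.

\begin{result}[Smyth, \cite{Smy80}]\label{R:smyth}
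The numbers $e^{h(\beta_n)}$ converge to $\ell=1.31427\ldots$, and $\LL$ is dense in $(\ell,\infty)$.
\end{result}

\noindent In \cite{Smy81}, Smyth found the four smallest elements of $\LL\setminus\{1\}$; the first three come from $\beta_1,\beta_2,\beta_3$. Flammang \cite{Fla96,Fla15} found more isolated points and raised the lower bound for the limit points to about $1.312$. These results leave open the question, which goes back to \cite{Smy80,Smy81}, whether $\ell$ is the smallest limit point of $\LL$. As far as we know, the upper bound $\ell$ has not been improved since 1980, even if nonintegral totally real numbers are allowed; see Fili--Miner \cite{FM} for that version of the problem. Our first theorem answers the question in the negative.

\begin{theorem}\label{T:main}
The set of limit points of $\LL$ is a half-line $[\ell_*,\infty)$, and
\[
\ell_*<1.3136<\ell .
\]
The set of limit points is unchanged if $\alpha$ ranges over all totally real algebraic numbers.
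\end{theorem}

The measures $\mu_{\beta_n}$ converge to a measure $\sigma$, which we call \textit{Smyth's measure}. Its support is the whole real line. The next theorem shows that this alone prevents $\{\beta_n\}$ from being extremal, and so gives a second proof that $\ell_*<\ell$.

\begin{theorem}\label{T:extremal}
Let $\{\alpha_n\}$ be distinct totally real algebraic numbers with $e^{h(\alpha_n)}\to\ell_*$. Then $\log|b_{\alpha_n}|/\deg\alpha_n\to0$, and every weak* limit of a subsequence of $\{\mu_{\alpha_n}\}$ is a probability measure supported in $\{2^{-12}\le|x|\le2^{12}\}$. Moreover, there is such a sequence consisting of algebraic integers with uniformly bounded conjugates.
\end{theorem}

The idea behind Theorem~\ref{T:extremal}, and behind the half-line in Theorem~\ref{T:main}, is taken from Levenberg and Londhe \cite{LL}. To a set of capacity less than one they adjoin a distant auxiliary set, which makes the Fekete--Szeg\H{o} theorem applicable. The auxiliary set carries little mass, but its cost in height can be computed exactly. They also show that mass escaping to infinity enters the resultant inequalities in the same way as the leading coefficient.

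We make a similar exchange for measures on $\R$. The leading coefficient, the escaping mass and the tail of a limiting measure are all replaced by mass on one auxiliary interval (Lemma~\ref{L:exchange}). Smith's refinement \cite{Smi} of the Fekete--Szeg\H{o} theorem then applies. The exchange increases the total mass, and after renormalization the height has gone down.
\smallskip

Smyth's measure is also the source of the classical limit points for other averages over conjugates. For the means $\int|x|^p\,d\mu_\alpha$, Smyth \cite{Smy84} obtained small limit points from $\sigma$ and from the arcsine measure $\omega_2$ of $[-2,2]$. Flammang \cite{Fla95} treated the length in a similar way. Our last theorem covers all these problems. Call a continuous function $F:\R\to\R$ \textit{admissible} if
\[
\kappa(F):=\lim_{|x|\to\infty}\frac{F(x)}{\log|x|}
\]
exists in $(0,\infty]$.

\begin{theorem}\label{T:rigid}
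Let $F$ be admissible. As $\alpha$ ranges over the totally real algebraic integers, the limit points of $\int F\,d\mu_\alpha$ form a half-line $[\lambda(F),\infty)$. If $\tau=\sigma$ or $\tau=\omega_2$, then
\[
\lambda(F)<\int F\,d\tau,
\]
unless there are constants $c\in\R$ and $t\ge0$ such that $F(x)=c+t\int\log|x-y|\,d\tau(y)$ for all $x\in\supp\tau$.
\end{theorem}

\noindent The exceptional case does not occur for any $p$-th mean or for the length; see Corollary~\ref{C:means}.
\medskip

\noindent{\bf Remarks on related work:}
The case $F(x)=x^2$ is the Schur--Siegel--Smyth trace problem. There both $\sigma$ and $\omega_2$ give the value $2$, and Smith \cite{Smi} proved that $\lambda(x^2)<1.89831$. Orloski and Sardari \cite{OS} lowered this bound using measures whose potentials dominate a combination of logarithms of integer polynomials. Our numerical bound uses the same principle, in a form close to the perturbed polynomials of Doche \cite{Doc}.

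Burgos Gil, Menares, Qu and Sombra \cite{BMQS} proved a linear programming duality for essential minima of heights, allowing measures of unbounded support. Qu and Yang \cite{QY} extended Smith's theorem to curves, and showed by balayage that essential minima are approached by integral points under a curvature hypothesis. Our half-line statements and the comparison of integers with arbitrary numbers are close to their results, and we include short direct proofs. The new assertions are the bound $\ell_*<1.3136$, Theorem~\ref{T:extremal}, and the strict inequality in Theorem~\ref{T:rigid}.
\medskip

Section~\ref{S:prelim} collects the results that we quote and the properties of $\sigma$. The three theorems are proved in Sections~\ref{S:main}, \ref{S:extremal} and~\ref{S:rigid}, and Section~\ref{S:further} lists what remains open.

\section{Preliminaries}\label{S:prelim}

\subsection{Potential theory}
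A finite positive measure $\mu$ on $\C$ has \textit{finite logarithmic moment} if $\int\log^+|z|\,d\mu<\infty$. For such a measure we write
\[
u_\mu(z)=\int\log|z-x|\,d\mu(x),\qquad I(\mu)=-\int u_\mu\,d\mu .
\]
Thus $u_\mu$ is subharmonic, being the negative of the usual potential, and $I(\mu)$ is the logarithmic energy. If $Q(z)=q\prod_j(z-\zeta_j)$, then
\begin{equation}\label{E:swap}
\int\log|Q|\,d\mu=\mu(\C)\log|q|+\sum_j u_\mu(\zeta_j).
\end{equation}

Let $d\omega_T=dx/(\pi\sqrt{T^2-x^2})$ be the equilibrium measure of $[-T,T]$. The Green's function of this interval is $g_T(z)=\log|w|$, where $2z/T=w+1/w$ and $|w|\ge1$. We have
\begin{equation}\label{E:green}
u_{\omega_T}=\log\frac T2+g_T,\qquad
\log^+\frac{|z|}{T}\le g_T(z)\le\log\Big(1+\frac{2|z|}T\Big).
\end{equation}

\begin{result}[Theorem 2.5 of \cite{CKL}]\label{R:energy}
Let $\mu$ and $\tau$ be probability measures with finite logarithmic moment and finite energy. Then $I(\mu)+I(\tau)+2\int u_\tau\,d\mu\ge0$, with equality only if $\mu=\tau$.
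\end{result}

\subsection{Limiting distributions of conjugates}

\begin{definition}
Let $e\ge0$. A probability measure $\mu$ with finite logarithmic moment has \textit{defect at most} $e$ if
\[
\int\log|Q|\,d\mu\ge-e\deg Q\qquad\text{for all nonzero }Q\in\Z[z].
\]
We denote by $\A$ the set of probability measures with compact support in $\R$ and defect $0$.
\end{definition}

It suffices to test this condition on the set $\PP$ of nonconstant irreducible polynomials in $\Z[z]$ with positive leading coefficient. The set $\A$ is convex. By \eqref{E:swap} and \eqref{E:green}, it contains $\omega_T$ for every $T\ge2$.

\begin{result}[Smith, \cite{Smi}]\label{R:smith}
Let $\nu\in\A$ be supported in a compact interval $J$ of length greater than $4$. Then there are distinct algebraic integers $\alpha_n$, with all conjugates in $J$, such that $\mu_{\alpha_n}\to\nu$ in the weak* topology.
\end{result}

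The following statement combines Theorem~1.4 of \cite{LL}, for the unit circle, with the tightness lemma and the theorem of Pritsker that accompany it there. Note that distinct algebraic numbers of bounded height have degrees tending to infinity.

\begin{result}[Levenberg--Londhe, \cite{LL}]\label{R:LL}
Every sequence of distinct algebraic numbers of bounded height has a subsequence $\{\alpha_n\}$ for which $h(\alpha_n)$ converges, $\log|b_{\alpha_n}|/\deg\alpha_n$ converges to some $b$, and $\mu_{\alpha_n}$ converges to a probability measure $\mu$. For such a subsequence, define the escape rate
\[
\E=\lim_{r\to\infty}\liminf_{n\to\infty}\int_{|z|\ge r}\log|z|\,d\mu_{\alpha_n}.
\]
Then $\mu$ has finite logarithmic moment, finite energy and defect at most $b+\E$. Moreover, $I(\mu)\le2(b+\E)$.
\end{result}

\noindent We call such a subsequence \textit{regular, with data} $(\mu,b,\E)$.

Suppose that all its conjugates lie in $X$, where $X=\R$ or $\C$. Let $F$ be continuous on $X$ with $F(z)/\log|z|\to\kappa\in(0,\infty]$ at infinity. Then, with the convention $\infty\cdot0=0$,
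\begin{equation}\label{E:fatou}
\liminf_{n\to\infty}\int F\,d\mu_{\alpha_n}\ge\int F\,d\mu+\kappa\E .
\end{equation}
Indeed, fix $0<\kappa'<\kappa$, and take $r$ large with $\mu(\{|z|=r\})=0$. The integrals over $\{|z|<r\}$ converge, and $F\ge\kappa'\log|z|$ elsewhere. Now let $r\to\infty$ and $\kappa'\to\kappa$. In particular,
\begin{equation}\label{E:heightlimit}
\lim_{n\to\infty}h(\alpha_n)\ge\int\log^+|z|\,d\mu+b+\E .
\end{equation}

\subsection{Smyth's measure}\label{SS:sigma}
For $Q\in\PP$ with a root $\alpha$, put $\mu_Q=\mu_\alpha$. For a probability measure $\tau$, put
\[
h_\tau(Q)=\frac1{\deg Q}\int\log|Q|\,d\tau=\frac{\log|b_\alpha|}{\deg\alpha}+\int u_\tau\,d\mu_Q .
\]

\begin{definition}
A probability measure $\tau$ on $\R$ with finite logarithmic moment is \textit{critical} if
\begin{enumerate}
\item[(a)] $u_\tau$ is finite and continuous on $\C$, and $u_\tau(z)-\log|z|\to0$ as $z\to\infty$;
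\item[(b)] $I(\tau)=0$, and $\tau$ has defect $0$;
\item[(c)] every $Q\in\PP$ with $h_\tau(Q)=0$ has a root in $\supp\tau$.
\end{enumerate}
\end{definition}

\noindent Since $u_{\omega_2}=g_2$, the measure $\omega_2$ is critical. We now define $\sigma$ to be the measure of maximal entropy of $H$. We check below that this agrees with the description in Section~\ref{S:intro}.

\begin{lemma}\label{L:sigma}
The measure $\sigma$ is critical, its support in $\C$ is $\R$, and $u_\sigma(0)=u_\sigma(1)=0$.
\end{lemma}

\begin{proof}
The lift $\widetilde H(X,Y)=(X^2-Y^2,XY)$ of $H$ has resultant $\pm1$. Put $G=\lim_n2^{-n}\log\|\widetilde H^n\|$ and $u(z)=G(z,1)$. We use the following standard facts; see \cite{BR}. The function $G$ is continuous and logarithmically homogeneous on $\C^2\setminus\{0\}$. The function $u$ is subharmonic with Riesz measure $\sigma$, which is nonatomic, is $H$-invariant, and has the Julia set as its support. Since the resultant is a unit, the canonical height of an algebraic number $\alpha$ is
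\[
\frac{\log|b_\alpha|}{\deg\alpha}+\int u\,d\mu_\alpha.
\]
It is nonnegative and vanishes exactly at the preperiodic points.

As $G(1,0)=0$, we have $u(z)-\log|z|=G(1,1/z)\to0$. Jensen's formula then shows that $\sigma$ has finite logarithmic moment. The harmonic function $u-u_\sigma$ is bounded below, and its means over large circles tend to $0$. Hence $u=u_\sigma$, which gives (a) and shows that $\sigma$ has defect $0$.

From $G\circ\widetilde H=2G$ we get $u(0)=0$ and
\[
2u(z)=\log|z|+u(H(z)).
\]
Taking $z=1$ gives $u(1)=0$. Integrating against $\sigma$ gives $\int u\,d\sigma=u(0)=0$, and so (b) holds.

We have $\operatorname{Im}H(z)=(1+|z|^{-2})\operatorname{Im}z$. Thus the preperiodic points and the Julia set lie in $\R\cup\{\infty\}$. The Julia set contains the parabolic fixed point $\infty$, and therefore all iterated preimages of $0$. It remains to show that these are dense in $\R$.

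Suppose that a bounded open interval contains none of them. Its forward images are then intervals avoiding $0$ and $\pm1$. Their lengths increase, because $H'=1+x^{-2}$. While $|x|>1$, the map $H$ decreases $|x|$ by $1/|x|$. So infinitely many of the images lie in $(-1,1)$, where $H'\ge2$, and this is impossible. Hence $\supp\sigma=\R$, and (c) follows.
\end{proof}

For $\sigma$ and $\omega_2$, the next lemma is a form of the equidistribution theorem of \cite{BR,FRL}. The proof follows the energy argument in \cite{LL}.

\begin{lemma}\label{L:equi}
Let $\tau$ be critical, let $\psi$ be bounded and continuous on $\C$, and let $\eta>0$. There is a constant $C$ such that, for all but finitely many $Q\in\PP$,
\[
\Big|\int\psi\,d\mu_Q-\int\psi\,d\tau\Big|\le\eta+C\,h_\tau(Q).
\]
\end{lemma}

\begin{proof}
Otherwise there are distinct $Q_n\in\PP$ for which the left side exceeds $\eta+nh_\tau(Q_n)$. Then $h_\tau(Q_n)\to0$. By (a), roots $\alpha_n$ of the $Q_n$ have bounded Weil height. We may therefore assume that $\{\alpha_n\}$ is regular, with data $(\mu,b,\E)$.

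By \eqref{E:fatou} with $F=u_\tau$, we have $b+\E+\int u_\tau\,d\mu\le0$. Result~\ref{R:LL} now gives
\[
I(\mu)+I(\tau)+2\int u_\tau\,d\mu\le0.
\]
So $\mu=\tau$ by Result~\ref{R:energy}, contrary to the choice of the $Q_n$.
\end{proof}

The numbers $\beta_n$ are distinct and preperiodic, since $1\mapsto0\mapsto\infty$ under $H$. Hence $\mu_{\beta_n}\to\sigma$ by Lemma~\ref{L:equi}.

\section{Proof of Theorem~\ref{T:main}}\label{S:main}

We first carry out the exchange described in the introduction.

\begin{lemma}\label{L:exchange}
Let $\mu$ be a probability measure on $\R$ with defect at most $e$, and let $2<T\le R$. Put
\[
m=\mu(\{|x|>R\}),\qquad
s=\frac{1}{\log(T/2)}\Big(e+\int_{|x|>R}\log(2|x|)\,d\mu\Big).
\]
Then $s\ge m$, and
\[
\frac{\mu|_{[-R,R]}+s\,\omega_T}{1-m+s}\in\A .
\]
\end{lemma}

\begin{proof}
We have $s\ge m$ because $2R\ge T/2$. If $|x|>R$ and $z\in\C$, then $|z-x|\le2|x|\max\{1,|z|/T\}$. By \eqref{E:green},
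\[
\int_{|x|>R}\log|z-x|\,d\mu(x)\le\int_{|x|>R}\log(2|x|)\,d\mu+m\,g_T(z)\le s\,u_{\omega_T}(z)-e .
\]
Thus $\nu=\mu|_{[-R,R]}+s\omega_T$ satisfies $u_\nu\ge u_\mu+e$ on $\C$, and its mass is $1-m+s\ge1$. The leading coefficient of a nonzero $Q\in\Z[z]$ has modulus at least $1$. Hence \eqref{E:swap} gives
\[
\int\log|Q|\,d\nu\ge\int\log|Q|\,d\mu+e\deg Q\ge0. \qedhere
\]
\end{proof}

For admissible $F$, we define the real number
\[
\lambda(F)=\inf_{\nu\in\A}\int F\,d\nu .
\]

\begin{lemma}\label{L:halfline}
Let $F$ be admissible, and let $\kappa=\kappa(F)$.
\begin{enumerate}
\item[(i)] If a probability measure $\mu$ on $\R$ has defect at most $e$, then $\lambda(F)\le\int F\,d\mu+\kappa e$.
\item[(ii)] The limit points of $\int F\,d\mu_\alpha$, for totally real algebraic integers $\alpha$, form the half-line $[\lambda(F),\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{L:exchange},
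\begin{equation}\label{E:cost}
(1-m+s)\lambda(F)\le\int_{|x|\le R}F\,d\mu+s\int F\,d\omega_T .
\end{equation}
As $R\to\infty$, we have $m\to0$ and $s\to e/\log(T/2)$. This proves (i) when $e=0$. When $e>0$, we may assume that $\kappa<\infty$. Then $\int F\,d\omega_T\le(\kappa+o(1))\log T$, and we let $T\to\infty$.

(ii) Let $\{\alpha_n\}$ be distinct totally real algebraic integers with $\int F\,d\mu_{\alpha_n}\to c\in\R$. Their heights are bounded because $\kappa>0$. Pass to a regular subsequence, with data $(\mu,0,\E)$. By \eqref{E:fatou} and (i),
\[
c\ge\int F\,d\mu+\kappa\E\ge\lambda(F).
\]

Conversely, $\A$ is convex and $\int F\,d\omega_T\to\infty$ as $T\to\infty$. So every $c>\lambda(F)$ equals $\int F\,d\nu$ for some $\nu\in\A$. By Result~\ref{R:smith}, the values $\int F\,d\mu_\alpha$ are dense in $[\lambda(F),\infty)$.
\end{proof}

Define $\ell_*$ by $\log\ell_*=\lambda(\log^+|x|)$. By Lemma~\ref{L:halfline}(ii), the set of limit points of $\LL$ is $[\ell_*,\infty)$. For a regular sequence of totally real algebraic numbers, \eqref{E:heightlimit} and Lemma~\ref{L:halfline}(i), with $e=b+\E$, give $\lim h(\alpha_n)\ge\log\ell_*$. Therefore
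\begin{equation}\label{E:allnumbers}
\liminf_{n\to\infty}h(\alpha_n)\ge\log\ell_*
\end{equation}
for every sequence of distinct totally real algebraic numbers. This proves Theorem~\ref{T:main} apart from the numerical bound.
\smallskip

For that bound, we keep two steps of Smyth's recursion and replace the others by a measure carried by four intervals. The equation $H(H(x))^2=z$ is equivalent to $\Pi_z(x)=0$, where
\[
\Pi_z(x)=(x^4-3x^2+1)^2-z\,x^2(x^2-1)^2 .
\]
For $z\ge0$, put
\[
\Phi(z)=\arccosh\frac{1+\sqrt{25+4z}}{4}.
\]

\begin{lemma}\label{L:Phi}
If $\nu\in\A$ is supported in $[0,\infty)$, then $\log\ell_*\le\frac14\int\Phi\,d\nu$. Furthermore, for $z\ge0$,
\begin{equation}\label{E:Phi}
\Phi(z)=\frac1{4\pi}\int_0^{2\pi}\log(z+s_\theta)\,d\theta,\qquad
s_\theta=\Big(2\sin\theta+\frac1{2\sin\theta}\Big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $z\ge0$, and let $v\ge1$ satisfy $H(v)=\sqrt z$. The eight roots of $\Pi_z$ are the preimages under $H$ of $\pm v$ and $\pm1/v$. They are the real numbers $\pm e^{\pm a}$ and $\pm e^{\pm a'}$, where $\sinh a=v/2$ and $\sinh a'=1/(2v)$. Since $v^2+v^{-2}=z+2$,
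\[
\cosh(a+a')=\frac{1+\sqrt{(4+v^2)(4+v^{-2})}}4=\frac{1+\sqrt{25+4z}}4 .
\]
Hence
\begin{equation}\label{E:mahler}
\sum_{\Pi_z(x)=0}\log^+|x|=2(a+a')=2\Phi(z).
\end{equation}
We have $H(H(e^{i\theta}))^2=-s_\theta$, and $x^2(x^2-1)^2$ has Mahler measure $1$. So \eqref{E:Phi} follows from \eqref{E:mahler} and Jensen's formula.

By Result~\ref{R:smith}, there are distinct algebraic integers $\gamma_n$, with conjugates in a fixed compact subinterval of $[0,\infty)$, such that $\mu_{\gamma_n}\to\nu$. The product of the $\Pi_\gamma$ over all conjugates $\gamma$ of $\gamma_n$ is a monic integer polynomial with only real roots. By \eqref{E:mahler}, one of its irreducible factors has a root $\alpha_n$ with
\[
h(\alpha_n)\le\frac14\int\Phi\,d\mu_{\gamma_n}.
\]
Infinitely many of the $\alpha_n$ are distinct, because $H(H(\alpha_n))^2$ is conjugate to $\gamma_n$. The first assertion now follows from \eqref{E:allnumbers}.
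\end{proof}

\begin{proof}[The proof that $\ell_*<1.3136$]
Let
\[
V(z)=z^5(z-1)^3(z^2-3z+1),
\]
and let $\xi_\pm=(3\pm\sqrt5)/2$ be the roots of the last factor. Let $A(z)=\prod_r(z-r)^{k_r}$ be the monic polynomial of degree $22$ given by the following table. The entries $r$ are exact, and the entries for $\Phi(r)$ are upper bounds.
\[
\begin{array}{l|c|l@{\qquad\quad}l|c|l}
r&k_r&\Phi(r)&r&k_r&\Phi(r)\\ \hline
0.1074&1&0.97193&1.545&2&1.08295\\
0.13&2&0.97391&2.282&2&1.13083\\
0.22&2&0.98169&2.787&1&1.16096\\
0.3435&1&0.99215&3.461&2&1.19833\\
0.501&2&1.00514&4.33&2&1.24243\\
0.7522&2&1.02512&4.842&2&1.26658\\
1.2825&1&1.06461&&&
\end{array}
\]
Direct evaluation of the products gives
\begin{equation}\label{E:special}
A(0)>1.002,\qquad A(1)>1.007,\qquad|A(\xi_-)A(\xi_+)|>1.01 .
\end{equation}
It also gives the following lower bounds for $A(t)/V(t)$:
\[
\begin{array}{c|ccccccccc}
t&0.1127&0.163&0.3&0.64&1.345&1.91&3&3.93&4.65\\ \hline
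A/V&4.08&4.04&4.02&4.01&4.03&4.03&4.04&4.03&4.04
\end{array}
\]

Consider the four chains
\begin{gather*}
\underline{0.1074}<0.1127<\underline{0.13}<0.163<\underline{0.22}<0.3<\underline{0.3435},\\
\xi_-<\underline{0.501}<0.64<\underline{0.7522}<1,\\
\underline{1.2825}<1.345<\underline{1.545}<1.91<\underline{2.282}<\xi_+,\\
\underline{2.787}<3<\underline{3.461}<3.93<\underline{4.33}<4.65<\underline{4.842}<\infty .
\end{gather*}
The function $A/V$ has no pole between the ends of a chain. It vanishes at the underlined points and exceeds $4$ at the nine points $t$. From the signs of $A$ and $V$, it tends to $+\infty$ as $\xi_-$, $1$, $\xi_+$ or $\infty$ is approached from within the corresponding chain. So for $0<y<4$, the monic polynomial $A-yV$ has $6+4+5+7=22$ positive roots, and hence no others.

Let $\nu_y$ be the probability measure uniformly distributed on these roots. Let $\omega$ be the equilibrium measure of $[0,4]$, and put
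\[
\nu=\int_0^4\nu_y\,d\omega(y).
\]
This is a probability measure with compact support in $[0,\infty)$.

We claim that $\nu\in\A$. Let $Q\in\PP$ have leading coefficient $q$ and roots $\zeta_j$. By \eqref{E:swap},
\[
22\int\log|Q|\,d\nu=22\log q+\sum_j\int_0^4\log|A(\zeta_j)-yV(\zeta_j)|\,d\omega(y).
\]
If $Q$ divides $V$, the right side equals $\sum_j\log|A(\zeta_j)|$, which is positive by \eqref{E:special}. If not, we use the fact that $u_\omega\ge0$ on $\C$, since $[0,4]$ has capacity $1$. The right side is then at least
\[
10\log q+\sum_j\log|V(\zeta_j)|=\log|\operatorname{Res}(Q,V)|\ge0 .
\]
This proves the claim.

For $s>0$ and $0<y<4$, we have $V(-s)>0$, and therefore
\[
22\int\log(z+s)\,d\nu_y(z)=\log\big(A(-s)-yV(-s)\big)\le\sum_rk_r\log(r+s).
\]
Take $s=s_\theta$ and integrate in $\theta$ and $y$. By Lemma~\ref{L:Phi} and the first table,
\[
\log\ell_*\le\frac14\int\Phi\,d\nu\le\frac1{88}\sum_rk_r\Phi(r)<\frac{24.0037}{88}<0.27277<\log1.3136 .
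\]
This completes the proof of Theorem~\ref{T:main}.
\end{proof}

\section{Proof of Theorem~\ref{T:extremal}}\label{S:extremal}

Write $\lambda=\log\ell_*$. Schinzel's theorem gives $\lambda\ge\frac12\log\frac{1+\sqrt5}2>0.24$. Let $\{\alpha_n\}$ be as in the theorem, and consider any regular subsequence, with data $(\mu,b,\E)$. Put $e=b+\E$. Then $\mu$ has defect at most $e$, and by \eqref{E:heightlimit},
\begin{equation}\label{E:extremal}
\int\log^+|x|\,d\mu+e\le\lambda .
\end{equation}

We apply Lemma~\ref{L:exchange} with $T=4$ and $R=2^{12}$. The numbers $m$ and $s$ defined there satisfy
\begin{equation}\label{E:s}
s\log2=e+m\log2+\int_{|x|>R}\log|x|\,d\mu\ge e+13\,m\log2 .
\end{equation}
Since $\int\log|x|\,d\omega_4=\log2$, we also have
\[
\int\log^+|x|\,d\omega_4=\log2+\int_{-1}^1\frac{\log(1/|x|)}{\pi\sqrt{16-x^2}}\,dx
\le\log2+\frac2{\pi\sqrt{15}}<\log2+\frac16 .
\]
Insert this in \eqref{E:cost} with $F=\log^+|x|$. Using the equality in \eqref{E:s} and then \eqref{E:extremal}, we obtain
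\[
(1-m+s)\lambda\le\int_{|x|\le R}\log^+|x|\,d\mu+s\log2+\frac s6\le\lambda+m\log2+\frac s6 .
\]
Thus $s(\lambda-\frac16)\le m(\lambda+\log2)$. The inequality in \eqref{E:s} now gives
\[
\frac{e}{\log2}\Big(\lambda-\frac16\Big)+m\Big(12\lambda-\frac{13}6-\log2\Big)\le0 .
\]
Both factors in parentheses are positive, because $\lambda>0.24$. Hence $e=m=0$.

Every subsequence of $\{\alpha_n\}$ has a regular subsequence. It follows that $\log|b_{\alpha_n}|/\deg\alpha_n\to0$, and that every limiting measure is a probability measure on $[-2^{12},2^{12}]$. Since $h(1/\alpha)=h(\alpha)$, the same is true for $\{1/\alpha_n\}$. This gives the lower bound $2^{-12}$ on the support.

Finally, a sequence as in the theorem exists, since $\ell_*$ is a limit point of $\LL$. A limiting measure $\mu$ of such a sequence lies in $\A$, because $e=m=0$. By \eqref{E:extremal} and the definition of $\lambda$, it satisfies $\int\log^+|x|\,d\mu=\lambda$. Result~\ref{R:smith} then provides distinct algebraic integers, with all conjugates in $[-2^{12},2^{12}]$, whose heights tend to $\lambda$. \qed

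\begin{remark}
We have $\mu_{\beta_n}\to\sigma$ and $\supp\sigma=\R$. So Theorem~\ref{T:extremal} implies $\ell_*<\ell$ without the numerical part of Section~\ref{S:main}.
\end{remark}

\section{Proof of Theorem~\ref{T:rigid}}\label{S:rigid}

The first assertion is Lemma~\ref{L:halfline}(ii). For critical $\tau$, Lemma~\ref{L:halfline}(i) gives $\lambda(F)\le\int F\,d\tau$. Since $\sigma$ and $\omega_2$ are critical, it remains to prove the following.

\begin{theorem}\label{T:critical}
Let $F$ be admissible and let $\tau$ be critical. If $\int F\,d\tau=\lambda(F)$, then there is $t\ge0$ such that $F=\lambda(F)+t\,u_\tau$ on $\supp\tau$.
\end{theorem}

We start from the duality between measures and Smyth's auxiliary functions (cf.\ \cite{Smi,BMQS}), in the simple form that we need.

\begin{lemma}\label{L:dual}
Let $F$ be admissible, $T\ge2$ and $c<\lambda(F)$. There are $Q_1,\dots,Q_k\in\PP$ and $a_1,\dots,a_k\ge0$ such that $\sum_ia_i\log|Q_i|\le F-c$ on $[-T,T]$.
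\end{lemma}

\begin{proof}
Put $f_{Q,N}=\max\{\log|Q|,-N\}$. Consider the following closed conditions on a probability measure $\nu$ on $[-T,T]$:
\[
\int(c-F)\,d\nu\ge0,\qquad\int f_{Q,N}\,d\nu\ge0\quad(Q\in\PP,\ N\ge1).
\]
They have no common solution, since $c<\lambda(F)$. By weak* compactness, finitely many of them have no common solution. We may take these to correspond to $c-F$ and $f_{Q_1,N},\dots,f_{Q_k,N}$.

The vectors formed by these $k+1$ integrals fill a compact convex set disjoint from $[0,\infty)^{k+1}$. Separate the two sets by a hyperplane, and evaluate at point masses. This gives $a_0,\dots,a_k\ge0$ with
\[
a_0(c-F)+\sum_{i=1}^ka_if_{Q_i,N}<0\qquad\text{on }[-T,T].
\]
Integration against $\omega_T\in\A$ shows that $a_0>0$. Divide by $a_0$.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{T:critical}]
Write $\lambda=\lambda(F)$. For $n\ge4$, Lemma~\ref{L:dual} gives a finite sum
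\[
\phi_n=\sum_{Q\in\PP}w_{n,Q}\frac{\log|Q|}{\deg Q},\qquad w_{n,Q}\ge0,
\]
with $\phi_n\le F-\lambda+1/n$ on $[-n,n]$. In particular, $\phi_n\le C_1$ on $[-4,4]$, where $C_1$ is independent of $n$.

Put $W_n=\sum_Qw_{n,Q}$. Integration against $\omega_4$ gives $W_n\log2\le C_1$. By the maximum principle and \eqref{E:green},
\[
\phi_n(z)\le C_1+W_n\,g_4(z)\le C_2(1+\log^+|z|)\qquad(z\in\C).
\]
We use this bound outside $[-n,n]$. As $\tau$ has finite logarithmic moment, every Borel set $B\subset\R$ satisfies
\begin{equation}\label{E:limsup}
\limsup_{n\to\infty}\int_B\phi_n\,d\tau\le\int_B(F-\lambda)\,d\tau .
\end{equation}
For $B=\R$ the right side is zero. Since $h_\tau\ge0$, we conclude that
\begin{equation}\label{E:small}
\sum_Qw_{n,Q}\,h_\tau(Q)\longrightarrow0 .
\end{equation}

Pass to a subsequence along which $W_n\to W$ and $w_{n,Q}\to w_Q$ for every $Q\in\PP$. Put
\[
\rho=\sum_Qw_Q\,\mu_Q,\qquad t=W-\sum_Qw_Q\ge0 .
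\]
By \eqref{E:small}, $w_Q>0$ only if $h_\tau(Q)=0$. We claim that for bounded continuous $\psi$,
\begin{equation}\label{E:dual_limit}
\sum_Qw_{n,Q}\int\psi\,d\mu_Q\longrightarrow\int\psi\,d\rho+t\int\psi\,d\tau .
\end{equation}
With $d_Q=\int\psi\,d\mu_Q-\int\psi\,d\tau$, the claim says that $\sum_Qw_{n,Q}d_Q\to\sum_Qw_Qd_Q$. Fix $\eta>0$. The terms belonging to the finitely many exceptions in Lemma~\ref{L:equi} converge. By that lemma and \eqref{E:small}, the other terms contribute at most $\eta W_n+o(1)$ in absolute value to the first sum, and at most $\eta W$ to the second. This proves \eqref{E:dual_limit}.

For a Borel set $B\subset\R$, put
\[
\psi_B=u_{\tau|_B}-\tau(B)\,u_\tau .
\]
By property (a) of critical measures, $\psi_B$ is upper semicontinuous. It is also bounded above, since $|z-x|\le(1+|z|)(1+|x|)$. The same holds for $\psi_{\R\setminus B}=-\psi_B$. Hence $\psi_B$ is bounded and continuous.

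By \eqref{E:swap}, Fubini's theorem and $I(\tau)=0$,
\[
\int_B\frac{\log|Q|}{\deg Q}\,d\tau=\tau(B)\,h_\tau(Q)+\int\psi_B\,d\mu_Q,
\qquad\int\psi_B\,d\tau=\int_Bu_\tau\,d\tau .
\]
Combining these identities with \eqref{E:limsup}, \eqref{E:small} and \eqref{E:dual_limit}, we get
\begin{equation}\label{E:local}
\int\psi_B\,d\rho\le\int_B(F-\lambda-t\,u_\tau)\,d\tau .
\end{equation}
Both sides change sign when $B$ is replaced by $\R\setminus B$. So \eqref{E:local} is an equality.

We now show that $\rho=0$. If $w_Q>0$ for some $Q$, then by property (c), $\rho$ has an atom at a point $x_0\in\supp\tau$. Take $B=(x_0-r,x_0+r)$ with $0<r<1$, so that $\tau(B)>0$. There is a constant $C_3$, independent of $r$ and $z$, such that
\[
\frac{\psi_B(z)}{\tau(B)}\le\log(|z-x_0|+1)-u_\tau(z)\le C_3,\qquad
\frac{\psi_B(x_0)}{\tau(B)}\le\log r-u_\tau(x_0).
\]
Divide \eqref{E:local} by $\tau(B)$ and let $r\to0$. The left side tends to $-\infty$, while the right side stays bounded. This contradicts the equality of the two sides.

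Therefore $\rho=0$, and $F=\lambda+t\,u_\tau$ holds $\tau$-almost everywhere. By continuity, it holds on $\supp\tau$.
\end{proof}

Recall that the \textit{length} of an algebraic integer is the sum of the absolute values of the coefficients of its minimal polynomial. The \textit{absolute length} is the $d$-th root of the length, where $d$ is the degree.

\begin{corollary}\label{C:means}
For every $p>0$, the smallest limit point of $\int|x|^p\,d\mu_\alpha$ over totally real algebraic integers $\alpha$ is strictly less than
\[
\min\Big\{\int|x|^p\,d\sigma,\ \int|x|^p\,d\omega_2\Big\}.
\]
The smallest limit point of the absolute lengths of totally positive algebraic integers is strictly less than $\exp\int\log(1+x^2)\,d\sigma$. In each case the values are dense to the right of the smallest limit point.
\end{corollary}

\begin{proof}
The functions $u_\sigma$ and $u_{\omega_2}$ vanish at $0$ and at $1$. So an admissible $F$ with $F(0)\ne F(1)$ is not exceptional in Theorem~\ref{T:rigid}. This applies to $|x|^p$ and to $\log(1+x^2)$. The totally positive algebraic integers are the squares of the nonzero totally real ones, and the absolute length of $\alpha^2$ is $\exp\int\log(1+x^2)\,d\mu_\alpha$.
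\end{proof}

\section{Further discussion}\label{S:further}

We have not determined the value of $\ell_*$, and the following questions remain.
\begin{enumerate}
\item Where does $\ell_*$ lie between Flammang's lower bound and $1.3136$? The polynomial $V$ has only three distinct irreducible factors. We expect that further factors, such as $z^3-5z^2+6z-1$, will give a smaller bound.
\item Is $\LL\cap[1,\ell_*)$ finite? By \eqref{E:allnumbers}, it can accumulate only at $\ell_*$. Qu and Yang \cite{QY} leave open the corresponding question for the trace.
\item Is the support of a limiting measure in Theorem~\ref{T:extremal} a finite union of intervals?
\end{enumerate}

\end{document}
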